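\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\taumax}{\tau_{\max}}
\newcommand{\Ghat}{\widehat{G}}
\newcommand{\pthat}{\widehat{\mathsf{p}}_\tau}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

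\begin{document}

\title[Twisted products without period asymptotics]{Twisted products and special Lagrangian cones without period asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Calibrated geometry, special Lagrangian cones, twisted products, period functions}

\begin{abstract}
Haskins and Kapouleas used twisted products to show that special Lagrangian and Hamiltonian stationary cones in $\C^n$ have infinitely many topological types for $n\ge4$, that torus cones come in families of arbitrarily high dimension, and that both phenomena occur together for $n\ge6$. Their argument passes through a closing theorem for the twisting curves, proved by asymptotic analysis of a hyperelliptic period. We give short proofs of all four results.

Starting from the same two existence theorems for surfaces in $\Sph^5$, we obtain the three theorems on cones from one explicit formula and a cancellation lemma. For the closing theorem we turn the twisting equations into a harmonic oscillator. The rotation number becomes the average of one fixed bounded function, and three values of that function finish the proof. The same formula shows that the rotation number is strictly monotone.
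\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

Special Lagrangian (SL) submanifolds of a Calabi--Yau manifold are those calibrated by the real part of the holomorphic volume form \cite{HL}. Their isolated conical singularities are modelled on SL cones in $\C^n$. Hamiltonian stationary cones play the same role when volume is minimised among Lagrangians. One therefore wants to know which manifolds arise as links of such cones, and how many cones share a given link.

\subsubsection*{Topological types and continuous families}
The main results of Haskins and Kapouleas in \cite{HK} (see also \cite{HK12}) are Theorems A--C below. We state them with the links made explicit. Let $\Sigma_g$ be the closed oriented surface of genus $g$. For $n\ge4$ the manifold $T^{n-3}\times\Sigma_g$ is a product $S^1\times\Sigma'$, and its first Betti number is $n-3+2g$. Thus different values of $g$ give cones of different topological types.

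\begin{mtheorem}
\label{T:A}
Let $n\ge4$ and let $g\ge3$ be odd. Then $T^{n-3}\times\Sigma_g$ is the link of infinitely many pairwise noncongruent
\begin{itemize}
\item[(i)] SL cones in $\C^n$;
\item[(ii)] Hamiltonian stationary, nonminimal cones in $\C^n$.
\end{itemize}
\end{mtheorem}

\begin{mtheorem}
\label{T:B}
The torus $T^{n-1}$ is the link of continuous families, of arbitrarily high dimension, of
\begin{itemize}
\item[(i)] SL cones in $\C^n$, if $n\ge3$;
\item[(ii)] Hamiltonian stationary, nonminimal cones in $\C^n$, if $n\ge4$.
\end{itemize}
\end{mtheorem}

\begin{mtheorem}
\label{T:C}
Let $n\ge6$ and let $g\ge3$ be odd. Then $T^{n-3}\times\Sigma_g$ is the link of continuous families, of arbitrarily high dimension, of
\begin{itemize}
\item[(i)] SL cones in $\C^n$;
\item[(ii)] Hamiltonian stationary, nonminimal cones in $\C^n$.
\end{itemize}
\end{mtheorem}

Two earlier results on surfaces in $\Sph^5$ are taken as input in \cite{HK}: the higher genus surfaces of \cite{HK07} and the tori of Carberry--McIntosh \cite{CM}. We take the same input. The task, there and here, is to pass from $\C^3$ to $\C^n$.

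\subsubsection*{Closed $(p,q)$-twisted SL curves}
Fix integers $1\le p\le q$ with $q\ge2$ and put $n=p+q$. Two special Legendrian immersions $X_1$ and $X_2$, into $\Sph^{2p-1}$ and $\Sph^{2q-1}$, have a special Legendrian \emph{twisted product} $(w_1X_1,w_2X_2)$ whenever $\bw=(w_1,w_2):\R\to\Sph^3$ has nonvanishing components and solves
\begin{equation}
\label{E:ode}
\dot w_1=\overline w_1^{\,p-1}\overline w_2^{\,q},\qquad
\dot w_2=-\overline w_1^{\,p}\,\overline w_2^{\,q-1}.
\end{equation}
This construction is due to Castro--Li--Urbano \cite{CLU}. Solutions in $\Sph^3$ are called \emph{$(p,q)$-twisted SL curves}. They have the first integral
\[
\tau=-\tfrac12\Imag(w_1^pw_2^q),\qquad
\abs{\tau}\le\taumax:=\tfrac12\sqrt{p^pq^q/n^n}.
\]
In \cite{HK} the SL parts of Theorems A--C are deduced from the following closing theorem \cite[Theorem 10.1]{HK}.

\begin{mtheorem}
\label{T:D}
There is a countably infinite dense set $N\subset(0,\taumax)$ such that a $(p,q)$-twisted SL curve with $0<\tau<\taumax$ is closed precisely when $\tau\in N$.
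\end{mtheorem}

\subsubsection*{The two simplifications}
First, Theorems A--C do not need Theorem D. It suffices to twist by circles, for which the induced metric is a Riemannian product. The Ricci tensor then recovers the factors, so distinct surfaces give distinct cones.

Second, Theorem D needs no asymptotic analysis. We show that a curve closes if and only if the number
\begin{equation}
\label{E:rho}
\rho(R)=\frac1{2\pi}\int_0^{2\pi}\Ghat(R\cos\theta)\,d\theta,
\qquad R=\sqrt{\taumax^2/\tau^2-1},
\end{equation}
is rational. Here $\Ghat$ is a bounded analytic function on $\R$ that does not depend on $\tau$, and
\begin{equation}
\label{E:values}
\Ghat(0)=\sqrt m,\quad \Ghat(+\infty)=\frac1p,\quad \Ghat(-\infty)=\frac1q,
\qquad m:=\frac12\Bigl(\frac1p+\frac1q\Bigr)<1.
\end{equation}
So $\rho$ is analytic and runs from $\sqrt m$ to $m$, and Theorem D follows. As a complement we prove that $\rho$ is strictly decreasing, so that $N$ is in bijection with $\Q\cap(m,\sqrt m)$. We know of no earlier proof of this monotonicity for general $(p,q)$.

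\subsubsection*{Relation with earlier work}
Products twisted by circles appear in \cite{CLU} and are studied by Li--Wang \cite{LW} under the name of Calabi products. They are already used for the Hamiltonian stationary statements in \cite{HK}, where the proofs of B(i) and C(i) would also accept them. Our addition is the cancellation lemma, a relative of the uniqueness of the de Rham decomposition. It replaces Theorem D in the proof of A(i), and it establishes the noncongruence assertions that are implicit in \cite{HK}.

The proof of Theorem D in \cite[\S\S4--5, 9--10]{HK} uses normal forms, discrete symmetries and the asymptotics of two periods. Part of that work serves gluing constructions; we do not reprove those finer results. The shortest earlier route known to us is that of Joyce \cite[Prop.~7.13]{J}, whose system contains \eqref{E:ode} after rescaling. There the period is an improper integral between two moving roots of a polynomial. Its two limits are found by separate arguments: concentration at the roots for one, and linearisation about an equilibrium for the other. A similar comparison of limits is used in \cite{Z}. In \eqref{E:rho} there are no moving roots and no singularities.

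Straightening a potential well into a harmonic oscillator is a classical device. Compare Darboux's description of Zoll surfaces of revolution \cite[Ch.~4]{B} and Schaaf's work on period functions \cite{S}. Our contribution is the particular substitution for \eqref{E:ode}, whose integrand stays bounded up to the singular limit $\tau=0$.

Li--Zhang \cite{LZ1,LZ2} treat closing for a wider class of twisting curves and obtain embedded products from embedded factors. Embedded special Legendrian surfaces of high genus are constructed by Heller--Ouyang--Pedit \cite{HOP}. We use none of these results.

\subsection*{Organisation of the paper}
Section \ref{S:slg} collects definitions and the results that we quote. Section \ref{S:products} proves Theorems A--C. Section \ref{S:closed} proves Theorem D and can be read on its own. Section \ref{S:further} contains two complements, which are not used in the proofs of Theorems A--D.

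\subsection*{Notation and conventions}
Domains of Legendrian immersions are closed, connected and oriented. As in Theorems A--C of \cite{HK}, cones are immersed, and the topological type of a link is that of its domain. Two immersions into $\Sph^{2n-1}$, or their cones, are \emph{congruent} if an element of $\mathrm U(n)$ carries one image onto the other. A \emph{continuous family of dimension $d$} consists of pairwise noncongruent immersions of a fixed manifold, depending continuously on a point of an open ball in $\R^d$. The Hermitian product $\langle\,,\rangle$ is linear in its first argument.

\section{Special Legendrian immersions and their cones}
\label{S:slg}

This section fixes terminology and states the two existence theorems in $\Sph^5$.

\subsection*{The phase of a Legendrian immersion}
An immersion $X:M^{n-1}\to\Sph^{2n-1}$ is \emph{Legendrian} if $\langle dX,X\rangle=0$. For an oriented orthonormal frame $(e_i)$ of the induced metric,
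\begin{equation}
\label{E:frame}
\bigl(X,\;dX(e_1),\dots,dX(e_{n-1})\bigr)
\end{equation}
is then a unitary basis of $\C^n$. Its determinant $e^{i\beta}$ is the \emph{phase} of $X$, and $X$ is \emph{special Legendrian} if $e^{i\beta}\equiv1$. For $n=1$ we count the point $1\in\Sph^1$ as special Legendrian.

We use the following standard facts \cite{HL}, \cite[Props.~2.4 and 5.1]{CLU}. The cone over $X$ is SL if and only if $X$ is special Legendrian. The immersion $X$, and equivalently its cone, is minimal if and only if the phase is constant. The cone is Hamiltonian stationary, and equivalently $X$ is contact stationary, if and only if $\Delta\beta=0$.

\subsection*{Special Legendrian surfaces in $\Sph^5$}

\begin{theorem}[Haskins--Kapouleas {\cite[Theorem A]{HK07}}]
\label{T:genus}
For each odd $g\ge3$ there are infinitely many pairwise noncongruent special Legendrian immersions $\Sigma_g\to\Sph^5$.
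\end{theorem}

\begin{theorem}[Carberry--McIntosh {\cite[Theorem 2]{CM}}]
\label{T:tori}
For each $d\ge1$ there is a continuous family of dimension $d$ of special Legendrian immersions $T^2\to\Sph^5$.
\end{theorem}

The second theorem is stated in \cite{CM} for minimal Lagrangian tori in $\CP^2$. As explained in the introduction there, these lift to $\Sph^5$ on a cover of degree at most three. Congruent lifts have congruent projections.

A minimal Lagrangian surface in $\CP^2$ of constant curvature is totally geodesic or flat \cite{E}, and a closed flat one covers the Clifford torus \cite{LOY}. Hence the surfaces of Theorem \ref{T:genus} have nonconstant Gauss curvature. After shrinking the ball of parameters to omit at most one point, so do those of Theorem \ref{T:tori}.

\subsection*{Immersions with the same image}
Since congruence refers to images, we record a routine fact.

\begin{lemma}
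\label{L:image}
Let $Y:M\to\Sph^{2n-1}$ and $Y':M'\to\Sph^{2n-1}$ be Legendrian immersions.
\begin{itemize}
\item[(i)] If $Y(M)=Y'(M')$, then every nonempty open subset of $M$ contains a nonempty open set $O$ on which $Y=Y'\circ f$ for a local isometry $f:O\to M'$.
\item[(ii)] If $Y$ and $Y'$ are minimal and one such $O$ exists, then $Y(M)=Y'(M')$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Cover $M'$ by finitely many compact sets, each with a neighbourhood embedded by $Y'$. The preimages under $Y$ of their images are finitely many closed sets covering $M$. One of them has an interior point in the given open set.

(ii) Consider the points of $M$ near which $Y$ is a reparametrisation of $Y'$. They form a nonempty open set. It is also closed, since $M'$ is compact and minimal submanifolds of the sphere are real analytic. So $Y(M)\subset Y'(M')$, and the situation is symmetric.
\end{proof}

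\section{Products twisted by circles}
\label{S:products}

In this section we twist any number of factors at once, show that the factors can be recovered from the result, and deduce Theorems A--C.

\subsection*{Calabi products}

\begin{definition}
Let $X_j:M_j\to\Sph^{2n_j-1}$, $1\le j\le k$, be special Legendrian immersions, where $k\ge2$, and put $n=\sum n_j$. Given positive integer \emph{weights} $a_j$, define \emph{radii} $r_j>0$ and a torus $T$ of dimension $k-1$ by
\[
r_j^2=\frac{a_j}{a_1+\dots+a_k},\qquad
V=\Bigl\{\psi\in\R^k:\sum a_j\psi_j=0\Bigr\},\qquad
T=V/(V\cap2\pi\Z^k).
\]
The \emph{Calabi product} of the $X_j$ is the map $Y:T\times M_1\times\dots\times M_k\to\Sph^{2n-1}$ given by
\[
Y(\psi,\sigma)=\bigl(r_1e^{i\psi_1}X_1(\sigma_1),\dots,r_ke^{i\psi_k}X_k(\sigma_k)\bigr).
\]
\end{definition}

\begin{prop}[cf.\ \cite{CLU,LW}]
\label{P:product}
$Y$ is a contact stationary Legendrian immersion. Its induced metric is the product $\sum r_j^2(d\psi_j^2+h_j)$, where $h_j$ is the metric induced by $X_j$. It is minimal if and only if $(a_j)$ is proportional to $(n_j)$, and in that case a constant unit multiple of $Y$ is special Legendrian.
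\end{prop}

\begin{proof}
The $j$th component of $dY$ is $r_je^{i\psi_j}(iX_j\,d\psi_j+dX_j)$, and $\langle dX_j,X_j\rangle=0$. This gives the metric, and also $\langle dY,Y\rangle=i\sum r_j^2\,d\psi_j=0$. The domain has dimension $n-1$, so $Y$ is a Legendrian immersion.

Multiply the basis \eqref{E:frame} of $X_j$ by $e^{i\psi_j}$, and join these bases into a basis of $\C^n$. Its determinant is $\exp(i\sum n_j\psi_j)$. Form the basis \eqref{E:frame} of $Y$ from a constant frame on $T$ and the rescaled frames of the $M_j$. Its coordinates in the first basis are constant. Hence $Y$ has phase
\[
\kappa\exp\Bigl(i\sum n_j\psi_j\Bigr),
\]
where the constant $\kappa$ depends only on the weights, dimensions and orientations. A linear function on the flat factor of a Riemannian product is harmonic. This one vanishes on $V$ exactly when $(a_j)$ is proportional to $(n_j)$, and then $\kappa^{-1/n}Y$ has phase $1$.
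\end{proof}

\subsection*{Recovering the factors}

\begin{lemma}[Cancellation]
\label{L:cancel}
Let $Y$ and $Y'$ be congruent Calabi products whose factors are points and surfaces. Then each surface factor $X_j$ of $Y$ with nonconstant Gauss curvature is congruent to a factor of $Y'$.
\end{lemma}

\begin{proof}
Let $U\in\mathrm U(n)$ carry the image of $Y$ to that of $Y'$. The Ricci endomorphism of $Y$ is zero along $T$. Along a surface factor $M_l$ with Gauss curvature $K_l$, it is multiplication by $K_l/r_l^2$. Since $K_j$ takes infinitely many values, there is a nonempty open set $O$ on which $K_j/r_j^2$ differs from zero and from every other $K_l/r_l^2$.

By Lemma \ref{L:image}(i) we may shrink $O$ to a connected product neighbourhood on which $U\circ Y=Y'\circ f$, with $f$ a local isometry. Then $df(TM_j)$ is a two-dimensional Ricci eigenspace with nonzero eigenvalue. So it equals $TM'_l$ for some surface factor $X'_l$ of $Y'$, and $l$ is constant on $O$ by continuity. Thus $f$ maps slices in the $M_j$ direction to slices in the $M'_l$ direction. Along one such slice,
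\[
U\bigl(b+r_je^{i\psi_j}X_j\bigr)=b'+r'_le^{i\psi'_l}X'_l\circ f_0 .
\]
Here $f_0$ is a local diffeomorphism, the angles are constant, and $b,b'$ are constant vectors orthogonal to the coordinate blocks $E,E'\cong\C^3$ of $X_j,X'_l$.

The tangent plane of $X_j$ at $\sigma$ has complex span $X_j(\sigma)^\perp\subset E$, which varies with $\sigma$. So the tangent planes along the slice span $E$, and therefore $UE=E'$. Projecting to $E'$ and taking norms, we find that $r_j=r'_l$ and that $X'_l\circ f_0$ is a unitary image of $X_j$ on an open set. Lemma \ref{L:image}(ii) completes the proof.
\end{proof}

\subsection*{Special Lagrangian and Hamiltonian stationary cones}

\begin{proof}[Proof of Theorems \ref{T:A}, \ref{T:B} and \ref{T:C}]
We specify the factors of a Calabi product. For parts (i) take $a_j=n_j$ and multiply by the constant $\kappa^{-1/n}$. For parts (ii) take $a_1=n_1+1$ and $a_j=n_j$ for $j>1$. By Proposition \ref{P:product} the cones are SL in the first case, and Hamiltonian stationary but not minimal in the second.

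\emph{Theorem \ref{T:A}.} Take a surface of genus $g$ from Theorem \ref{T:genus} and $n-3$ points. The domain is $T^{n-3}\times\Sigma_g$. By Lemma \ref{L:cancel}, the infinitely many noncongruent surfaces give noncongruent products.

\emph{Theorem \ref{T:B}.} The case $n=3$ is Theorem \ref{T:tori}. For $n\ge4$ take a member $X_s$ of a $d$-dimensional family of tori and $n-3$ points. The domain is $T^{n-1}$. The products depend continuously on $s$ and are pairwise noncongruent by Lemma \ref{L:cancel}.

\emph{Theorem \ref{T:C}.} Take one fixed surface $X$ of genus $g$, the torus $X_s$, and $n-6$ points. The domain is $T^{n-5}\times\Sigma_g\times T^2$. At most one $X_s$ is congruent to $X$, and we shrink the ball of parameters to omit it. If the products for $s$ and $s'$ are congruent, then by Lemma \ref{L:cancel} so are $X_s$ and $X_{s'}$. Hence $s=s'$.
\end{proof}

\section{Closed $(p,q)$-twisted SL curves}
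\label{S:closed}

In this section we reduce \eqref{E:ode} to uniform motion on a circle and prove Theorem \ref{T:D}.

\subsection*{A change of variable}
On $[-q,p]$ consider the polynomial
\begin{equation}
\label{E:F}
F(x)=\Bigl(1-\frac xp\Bigr)^p\Bigl(1+\frac xq\Bigr)^q,
\qquad\text{for which}\qquad
\frac{F'}{F}=-\frac{nx}{(p-x)(q+x)}.
\end{equation}
It vanishes at the two endpoints and has its only maximum at $0$. There $F=1-mx^2+O(x^3)$, with $m=n/(2pq)$ as in \eqref{E:values}. So $(1-F)/x^2$ is a polynomial that is positive on the closed interval $[-q,p]$. Let $G$ be its positive square root. Then
\[
G(0)=\sqrt m,\qquad G(p)=1/p,\qquad G(-q)=1/q.
\]
On $(-q,p)$ put $z=xG/\sqrt F$, so that $z^2=1/F-1$. Differentiating this identity gives
\begin{equation}
\label{E:dz}
\frac{dz}{dx}=\frac{n}{2(p-x)(q+x)\,G\sqrt F}>0 .
\end{equation}
Hence $z$ is an analytic diffeomorphism from $(-q,p)$ onto $\R$. The function $\Ghat:=G\circ z^{-1}$ is analytic on $\R$, lies between two positive constants, and satisfies \eqref{E:values}.

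\subsection*{Reduction to the harmonic oscillator}
For a solution of \eqref{E:ode} put
\[
W=w_1^pw_2^q,\qquad x=p\abs{w_2}^2-q\abs{w_1}^2 .
\]
Then
\begin{equation}
\label{E:basic}
\overline w_1\dot w_1=-\overline w_2\dot w_2=\overline W,\qquad
\dot x=-2n\Real W,\qquad
\dot W=\abs{w_1}^{2p-2}\abs{w_2}^{2q-2}\,x .
\end{equation}
So $\abs{\bw}$ and $\Imag W=-2\tau$ are constant, and solutions exist for all time. On $\Sph^3$ we have
\[
\abs{w_1}^2=\frac{p-x}n,\qquad \abs{w_2}^2=\frac{q+x}n,\qquad \abs W=2\taumax\sqrt{F(x)} .
\]
Assume from now on that $\bw$ lies in $\Sph^3$ and that $c:=\tau/\taumax\in(0,1)$. Then $W$ stays in the lower half-plane, so $w_1w_2\ne0$. Write $W=-i\abs We^{i\phi}$ with $\abs\phi<\pi/2$. We obtain
\begin{equation}
\label{E:c}
\sqrt{F}\cos\phi=c,\qquad \Real W=2\tau\tan\phi .
\end{equation}
Let $\chi$ be a continuous argument of $w_1/w_2$. By \eqref{E:basic} the arguments of $w_1$ and $w_2$ have derivatives $2\tau/\abs{w_1}^2$ and $-2\tau/\abs{w_2}^2$. Thus $\dot\chi=2\tau/\abs{w_1w_2}^2\ge8\tau$, and $\chi$ is a global parameter on the curve. In this parameter
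\begin{equation}
\label{E:plane}
\frac{d\phi}{d\chi}=x,\qquad
\frac{dx}{d\chi}=-\frac2n(p-x)(q+x)\tan\phi .
\end{equation}

\begin{prop}[Harmonic oscillator form]
\label{P:osc}
Put $v=c^{-1}\sin\phi$ and $R=\sqrt{c^{-2}-1}$. The curve has a global parameter $\theta$ for which
\[
z+iv=Re^{i\theta},\qquad \frac{d\chi}{d\theta}=\Ghat(R\cos\theta).
\]
\end{prop}

\begin{proof}
By \eqref{E:c}, $z^2+v^2=(1/F-1)+(c^{-2}-1/F)=R^2$. By \eqref{E:dz}, \eqref{E:c} and \eqref{E:plane},
\[
\frac{dz}{d\chi}=-\frac{\tan\phi}{G\sqrt F}=-\frac vG,\qquad
\frac{dv}{d\chi}=\frac{x\cos\phi}{c}=\frac{x}{\sqrt F}=\frac zG .
\]
So a continuous argument $\theta$ of $z+iv$ satisfies $d\theta/d\chi=1/G$, which lies between two positive constants.
\end{proof}

\subsection*{The closing condition}

\begin{proof}[Proof of Theorem \ref{T:D}]
By Proposition \ref{P:osc}, whenever $\theta$ increases by $2\pi$ the angle $\chi$ increases by $2\pi\rho$, where $\rho=\rho(R)$ is given by \eqref{E:rho}. We claim that $\bw$ is periodic if and only if $\rho\in\Q$.

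Over a period of $\bw$, the angle $\theta$ increases by $2\pi k$ for some integer $k\ge1$, and $\chi$ increases by a multiple of $2\pi$. Hence $k\rho\in\Z$. Conversely, let $k\rho\in\Z$ with $k\ge1$, and let $\theta$ increase by $2\pi k$ between times $0$ and $t_0$. Then $x$, $\phi$ and $e^{i\chi}$ take the same values at these two times. So $\bw(t_0)=\epsilon\,\bw(0)$ for a unit scalar $\epsilon$, and $W(t_0)=W(0)$ forces $\epsilon^n=1$. Multiplication by such an $\epsilon$ preserves \eqref{E:ode}. Therefore $\bw(t+t_0)=\epsilon\,\bw(t)$ for all $t$, and $nt_0$ is a period. This proves the claim.

The function $\rho$ is analytic on $\R$, being the integral of an analytic function over a fixed circle. By \eqref{E:values} and bounded convergence,
\[
\rho(0)=\sqrt m,\qquad
\lim_{R\to\infty}\rho(R)=\frac12\Bigl(\frac1p+\frac1q\Bigr)=m<\sqrt m .
\]
So $\rho$ is not constant. Its level sets are therefore discrete, and it takes rational values on every interval. Thus $\rho^{-1}(\Q)$ is countable and dense. Since $\tau\mapsto R$ is a homeomorphism from $(0,\taumax)$ onto $(0,\infty)$, the theorem follows.
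\end{proof}

\begin{remark}
The angular period of \cite{HK} is $\pthat=\pi\rho/(2m)$. Its limits as $\tau\to0$ and $\tau\to\taumax$ are therefore $\pi/2$ and $\pi\sqrt{pq/(2n)}$. The value $\pi\sqrt{2pq/n}$ printed at the end of \cite[\S9]{HK} is the second limit for $2\pthat$.
\end{remark}

\section{Closed twisted products and monotonicity}
\label{S:further}

This section shows that the curves of Theorem \ref{T:D} give infinitely many different cones, and then lists those curves.

\subsection*{Infinitely many products from one pair of factors}

\begin{corollary}[cf.\ {\cite[\S3]{HK}}]
\label{C:twisted}
Let $X_1:M_1\to\Sph^{2p-1}$ and $X_2:M_2\to\Sph^{2q-1}$ be special Legendrian. The twisted products $Y=(w_1X_1,w_2X_2)$ with $\tau\in N$ are special Legendrian immersions of $S^1\times M_1\times M_2$. They fall into infinitely many congruence classes.
\end{corollary}

\begin{proof}
By \eqref{E:basic}, $\langle dY,Y\rangle=0$. Take the vectors $Y$ and $\partial_tY$, together with the derivatives of $Y$ along orthonormal frames of $M_1$ and $M_2$. Their determinant is
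\[
\pm(w_1\dot w_2-\dot w_1w_2)\,w_1^{p-1}w_2^{q-1}=\mp\abs{w_1}^{2p-2}\abs{w_2}^{2q-2}.
\]
This is real and nonzero, so $Y$ is a special Legendrian immersion for a suitable orientation.

For $e$ tangent to $M_2$ we have $\partial_t\,dY(e)=(\dot w_2/w_2)\,dY(e)$. At a minimum of $\abs{w_2}$ the factor $\dot w_2/w_2$ is imaginary, so this vector is normal. There the second fundamental form has norm at least
\[
\frac{\abs{\dot w_2}}{\abs{w_2}\,\abs{\dot\bw}}=\frac{\abs{w_1}}{\abs{w_2}} .
\]
This minimum occurs at $z=-R$, so the bound tends to infinity as $\tau\to0$. By Lemma \ref{L:image}(i), the maximum norm of the second fundamental form is a congruence invariant.
\end{proof}

Repeated use of the corollary with $p=1$ gives a second proof of Theorem \ref{T:A}(i). It follows the route of \cite{HK} and needs only one surface of each genus.

\subsection*{The list of closed curves}
The next proof uses a standard idea from the theory of Pick functions \cite{D}: control a function through the boundary values of its argument.

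\begin{prop}
\label{P:monotone}
The function $\rho$ is strictly decreasing on $[0,\infty)$. Consequently $\tau\mapsto\rho$ is a bijection from $N$ onto $\Q\cap(m,\sqrt m)$.
\end{prop}

\begin{proof}
Since $\rho$ is analytic and not constant, it suffices by \eqref{E:rho} to show that $\Ghat(z)+\Ghat(-z)$ is nonincreasing for $z>0$. Put $\lambda=1/(1+z^2)\in(0,1)$, and let $x_-<0<x_+$ be the two roots of $F=\lambda$ in $(-q,p)$. The sum in question is
\[
S(\lambda)=\sqrt{1-\lambda}\;D(\lambda),\qquad D=\frac1{x_+}-\frac1{x_-},
\]
and we must show that $S'\ge0$ on $(0,1)$.

Let $\HH$ be the upper half-plane. By \eqref{E:F} the complex critical values of $F$ lie in $\{0,1\}$. So $x_\pm$ continue analytically to $\overline{\HH}\setminus\{0,1\}$, where they remain distinct and nonzero. They are never real on $\HH$, and $x_+'<0<x_-'$ on $(0,1)$. Hence $\Imag x_+<0<\Imag x_-$ on $\HH$, and so $\Imag D>0$ there. Thus $\arg D\in[0,\pi]$ is continuous on $\overline{\HH}\setminus\{0,1\}$, and it vanishes on $(0,1)$.

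For $\lambda$ slightly greater than $1$, the $x_\pm$ are the two roots of $F=\lambda$ near $0$. These are not real, so they are complex conjugates. By continuation they are conjugate on all of $(1,\infty)$, where therefore $\arg D=\pi/2$. It follows that
\[
\Imag\log S=\arg D+\tfrac12\arg(1-\lambda),\qquad \arg(1-\lambda)\in[-\pi,0],
\]
is a bounded harmonic function on $\HH$. Its boundary values are zero on $(0,1)\cup(1,\infty)$ and nonnegative on $(-\infty,0)$. By the Poisson formula it is nonnegative on $\HH$. Hence for $0<\lambda<1$,
\[
(\log S)'(\lambda)=\lim_{\delta\downarrow0}\delta^{-1}\Imag\log S(\lambda+i\delta)\ge0. \qedhere
\]
\end{proof}

\end{document}
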